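\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}
\newcommand{\X}{{\rm X}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Xdm}{(\X,\sfd,\mm)}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\LIP}{\mathsf{LIP}}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\loc}{\mathsf{loc}}
\newcommand{\dom}{{\sf D}}
\newcommand{\W}{W^{1,2}}
\newcommand{\LL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\vv}{\mathbf v}
\newcommand{\Cp}{\mathsf C_p}
\newcommand{\rr}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\div}{{\rm div}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
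\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Regularity for the $p$-Laplacian in $\RCD(K,\infty)$ spaces]{Second-order and Lipschitz regularity for the $p$-Laplacian\\ in $\RCD(K,\infty)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove interior regularity for the $p$-Poisson equation in an arbitrary $\RCD(K,\infty)$ space, for every $p\in(1,\infty)$. If $\Delta_pu$ is square integrable near a point, then $|\nabla u|^{p-2}\nabla u$ has a square integrable covariant derivative near that point. If $\Delta_pu$ is bounded, then $u$ is locally Lipschitz. No dimension bound, doubling condition or local compactness is assumed. We also obtain a global second-order estimate with the constant $\frac12(p-1+\frac1{p-1})$, which is optimal for $p>3/2$ and $K<0$, a dimension-free gradient estimate, and a Liouville theorem for $p$-harmonic functions.
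\end{abstract}
\maketitle

\noindent\underline{\smash{Keywords}}: $p$-Laplacian, RCD spaces, dimension-free estimates, second-order regularity, Lipschitz regularity.

\section{Introduction and main results}
In an open subset of $\rr^n$, a weak solution of the $p$-Poisson equation $\Delta_pu=f$ satisfies, for every $p\in(1,\infty)$,
\begin{equation}\label{eq:intro}
f\in L^2_\loc\implies|\nabla u|^{p-2}\nabla u\in\W_\loc,\qquad\qquad f\in L^\infty_\loc\implies u\in\LIP_\loc .
\end{equation}
The first implication is due to Cianchi and Maz'ya \cite{CM}, and the second is classical. Neither statement mentions the dimension. One may therefore ask whether they hold under a lower Ricci curvature bound alone, that is, in $\RCD(K,\infty)$ spaces. For $p=2$, the global version of the first one is the basis of the second-order calculus of Gigli \cite{Gigli}, which builds on work of Savar\'e \cite{Savare}.

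Benatti and Violo \cite{BV} obtained the first results for $p\ne2$. They proved that $\Delta_pu\in L^2(\mm)$ implies $|\nabla u|^{p-2}\nabla u\in H^{1,2}_C(T\X)$ when $\X$ is a bounded $\RCD(K,\infty)$ space, $u$ is a global solution, and $p$ lies in a subinterval of $(1,3)$ determined by $K$ and by the spectral gap. Under similar restrictions they proved Lipschitz regularity in $\RCD(K,N)$ spaces with $N<\infty$. Schulz and Violo \cite{SV} then settled the finite-dimensional case, for local solutions and all $p$. Their proof extends to locally doubling $\RCD(K,\infty)$ spaces, where a Sobolev embedding is available. Without doubling, they obtain second-order regularity in locally compact spaces for non-degenerate operators, a class which excludes $\Delta_p$ for $p\neq2$.

We show that \eqref{eq:intro} holds in every $\RCD(K,\infty)$ space and for every $p$. In the statements $B_R=B_R(x_0)$ is an open ball and $K^-=\max\{-K,0\}$. The function spaces are recalled in \S\ref{sec:pre}.

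\begin{theorem}[Local regularity]\label{thm:local}
For every $p\in(1,\infty)$ there is $\theta=\theta(p)\in(0,1)$ with the following property. Let $\Xdm$ be an $\RCD(K,\infty)$ space and $u\in\dom(\Delta_p,B_R)$. Set $f:=\Delta_pu$, $v:=|\nabla u|^{p-2}\nabla u$ and $q_0:=\min\{2,\frac p{p-1}\}$.
\begin{enumerate}[label=\roman*)]
\item If $f\in L^2(B_R)$, then $v\in H^{1,2}_{C,\loc}(T\X;B_{\theta R})$, so that $|\nabla u|^{p-1}\in\W_\loc(B_{\theta R})$, and
\begin{equation}\label{eq:local}
\int_{B_{\theta R}}\frac{|v|^2}{R^2}+|\nabla v|^2\le C\int_{B_R}f^2+\frac{C\,\mm(B_R)}{R^2}\left(\frac1{\mm(B_{\theta R})}\int_{B_R}|v|^{q_0}\right)^{2/q_0}.
\end{equation}
\item If $f\in L^\infty(B_R)$, then $u$ has a Lipschitz representative in $B_{\theta R}$, and
\begin{equation}\label{eq:sup}
\|u\|_{L^\infty(B_{\theta R})}^p\le C\,\frac{\mm(B_R)}{\mm(B_{\theta R})}\left(\fint_{B_R}|u|^p+\big(R^p\|f\|_{L^\infty(B_R)}\big)^{\frac p{p-1}}\right).
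\end{equation}
\end{enumerate}
The constant $C$ depends only on $p$ and $K^-R^2$.
\end{theorem}

The right-hand side of \eqref{eq:local} is finite when $|\nabla u|\in L^p(B_R)$. In ii), the space $L^\infty$ cannot be replaced by $\bigcap_{q<\infty}L^q$, even if $\X$ is compact (Remark \ref{rmk:Lq}). For global solutions we obtain an explicit constant.

\begin{theorem}[Global second-order estimate]\label{thm:global}
Let $\Xdm$ be an $\RCD(K,\infty)$ space, $p\in(1,\infty)$, and $u\in\dom(\Delta_p,\X)$ with $\Delta_pu\in L^2(\mm)$. Suppose that $v:=|\nabla u|^{p-2}\nabla u\in L^2(T\X)$, which is automatic if $\X$ is bounded. Then $v\in H^{1,2}_C(T\X)$ and
\begin{equation}\label{eq:global}
\int|\nabla v|^2\le\Cp\left(\int(\Delta_pu)^2-K\int|v|^2\right),\qquad\Cp:=\frac12\Big(p-1+\frac1{p-1}\Big).
\end{equation}
If $K=0$ and $u\in W^{1,p}(\X)$, then $\int|\nabla v|^2\le\Cp\int(\Delta_pu)^2$ holds without assuming $v\in L^2(T\X)$.
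\end{theorem}

In a bounded space, the interpolation inequality of \cite[\S2.4]{BV} replaces the $L^2$-norm of $v$ by its $L^1$-norm. Hence \cite[Theorem 1.2]{BV} holds for all $p\in(1,\infty)$. The constant $\Cp$ is optimal when $K<0$ and $p>3/2$ (Remark \ref{rmk:sharp}). We do not determine the best constant in the remaining cases.

The quantitative form of the Lipschitz regularity is as follows.

\begin{theorem}[Gradient estimate]\label{thm:grad}
Let $\Xdm$ be an $\RCD(K,\infty)$ space and $p\in(1,\infty)$. Let $u\in\dom(\Delta_p,B_R)$ with $u,\Delta_pu\in L^\infty(B_R)$, and set $\nu:=1+\log\big(\mm(B_R)/\mm(B_{R/32})\big)$. Then
\begin{equation}\label{eq:grad}
\||\nabla u|\|_{L^\infty(B_{R/32})}\le C\Big(\frac{\sqrt\nu}R+\sqrt{K^-}\Big)\osc_{B_R}u+C\Big(\|\Delta_pu\|_{L^\infty(B_R)}\osc_{B_R}u\Big)^{1/p},
\end{equation}
where $\osc$ is the essential oscillation and $C$ depends only on $p$.
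\end{theorem}

The measure enters \eqref{eq:grad} only through the ratio of two balls. In an $\RCD(0,N)$ space one has $\nu\le1+N\log32$. The resulting order $\sqrt N$ is already attained by the harmonic extension of ${\rm sign}(x_1)$ to the unit ball of $\rr^N$.

\begin{cor}[$p$-harmonic functions]\label{cor:liouville}
For every $p\in(1,\infty)$, a $p$-harmonic function in an open subset of an $\RCD(K,\infty)$ space is locally Lipschitz. If $u$ is $p$-harmonic in the whole of an $\RCD(0,\infty)$ space and $\osc_{B_R}u=o(\sqrt R)$ as $R\to\infty$, then $u$ is constant.
\end{cor}

On weighted manifolds, the Liouville theorem for $p=2$ and bounded $u$ is due to Brighton \cite{Brighton}. The gradient estimates for $p\ne2$ in \cite{WZ,DD,SV} use a finite dimension. As far as we know, for $p\neq2$ Theorem \ref{thm:grad} and the Liouville statement are new even for smooth weighted manifolds.

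\subsection*{Overview of the strategy}
As in \cite{CM,BV,SV}, we approximate $\Delta_p$ by non-degenerate operators. The regularity of their global solutions follows by comparing a minimizer with its heat flow (\S\ref{sec:reg}), in the spirit of Brezis and Stampacchia \cite{BS}. This requires neither a Cordes condition nor compactness. An $L^1$-penalization then shows that every local solution is a limit of global regular ones (\S\ref{sec:approx}).

The main difficulty is that there is no Sobolev embedding, so the De Giorgi--Nash--Moser method is not available for the a priori estimates. We replace it by three arguments. The integrability of $v$ is raised from $L^{q_0}$ to $L^2$ using an exponent that depends on the point and a logarithmic inequality (\S\ref{sec:second}). The supremum is bounded by spreading it over a ball with a viscous Hamilton--Jacobi flow which preserves subsolutions (\S\ref{sec:sup}). The gradient is bounded by a three-point version of the method of Ishii and Lions \cite{IL} (\S\ref{sec:cone} and \S\ref{sec:grad}). The usual localization of that method needs a bound on the Hessian of a cut-off function. We place the cut-off at an intermediate point between the two points being compared. There the relevant inf-convolution has a gradient of constant length, so the equation is linear and a bound on the Laplacian of the cut-off suffices.

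\section{Preliminaries}\label{sec:pre}
From now on $\Xdm$ is an $\RCD(K,\infty)$ space, $\mm$ has full support and is finite on bounded sets, and $p\in(1,\infty)$ is fixed. Unless stated otherwise, integrals are over $\X$ with respect to $\mm$, and $C,c$ are positive constants depending only on $p$. We put $T(z):=\max\{-1,\min\{z,1\}\}$ and $T_+:=\max\{T,0\}$.

\subsection{First order calculus and the $p$-Poisson equation}
For $\Omega\subset\X$ open, $\LIP_{bs}(\Omega)$ is the space of Lipschitz functions whose support is bounded and has positive distance from $\X\setminus\Omega$. We write $u\in W^{1,p}_\loc(\Omega)$ if $\eta u\in W^{1,p}(\X)$ for all $\eta\in\LIP_{bs}(\Omega)$. The space $H^{1,2}_{C,\loc}(T\X;\Omega)$ is obtained in the same way from the space $H^{1,2}_C(T\X)$ of \cite{Gigli}. A function $u\in W^{1,p}_\loc(\Omega)$ belongs to $\dom(\Delta_p,\Omega)$, with $\Delta_pu=f$, if $f\phi\in L^1(\mm)$ and
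\[
\int\la|\nabla u|^{p-2}\nabla u,\nabla\phi\ra=-\int f\phi\qquad\text{for all }\phi\in\LIP_{bs}(\Omega).
\]
Differential inequalities are understood in the same sense, with $\phi\ge0$. We use the following known facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:len} $\X$ is a length space. If $K=0$, then $\mm(B_R)$ grows at most exponentially in $R$ \cite[\S4]{Sturm}.
\item\label{F:ind} $W^{1,p}(\X)$ is reflexive and $\LIP_{bs}(\X)$ is dense in it. The gradient does not depend on the exponent. If $g\in W^{1,r}_\loc(\X)$ for some $r>1$ and $g,|\nabla g|\in L^p(\mm)$, then $g\in W^{1,p}(\X)$ \cite{GH,GN}.
\item\label{F:heat} A function $g\in\W(\X)$ with $|\nabla g|\le\ell$ has an $\ell$-Lipschitz representative \cite{AGS2}. The heat flow satisfies $|\nabla P_hg|\le e^{-Kh}P_h|\nabla g|$ for $g\in\W(\X)$ \cite{Savare}.
\item\label{F:geo} Two probability measures with bounded densities and bounded supports are joined by a $W_2$-geodesic with uniformly bounded densities \cite{Rajala}.
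\item\label{F:HWI} (HWI inequality, see \cite[\S9]{AGS1}.) If $g\in\W(\X)$, and $\mu_0=g^2\mm$ and $\mu_1$ are probability measures with bounded support, then
\[
{\rm Ent}(\mu_0)\le{\rm Ent}(\mu_1)+2W_2(\mu_0,\mu_1)\|\nabla g\|_2+\tfrac{K^-}2W_2(\mu_0,\mu_1)^2 .
\]
\item\label{F:mon} (Monotone operators, see \cite[Chapter 2]{Lions}.) Let $\mathbb V:=\W(\X)$. A variational inequality for a Lipschitz, strongly monotone map $\mathbb V\to\mathbb V'$ on a nonempty closed convex set has a unique solution. Suppose that the maps $\cA(r):\mathbb V\to\mathbb V'$, $r\in[0,1]$, are continuous in $r$, uniformly Lipschitz, and uniformly strongly monotone after adding a multiple of the identity. Then $w'+\cA(r)w=0$ has a unique solution in $L^2(0,1;\mathbb V)\cap H^1(0,1;\mathbb V')$ for each initial datum in $L^2(\mm)$.
\end{enumerate}

\subsection{Second-order calculus}
For $w\in\W(\X)$ we write $t:=|\nabla w|$ and $e:=\nabla w/t$, with $e:=0$ on $\{t=0\}$. Let $w\in\dom(\Delta)$, that is, $w\in\W(\X)$ and $\Delta w\in L^2(\mm)$. The facts below are taken from \cite{Gigli} and \cite[\S2.3]{BV}. One has $\nabla w\in H^{1,2}_C(T\X)$ and $t\in\W(\X)$. The Hessian $H$ of $w$ satisfies $\nabla t=He$ and $\|H\|_2^2\le\|\Delta w\|_2^2+K^-\|t\|_2^2$. There are test functions $w_j$, in the sense of \cite{Gigli}, such that $w_j\to w$ and $t_j\to t$ in $\W(\X)$, while $\Delta w_j\to\Delta w$ and $H_j\to H$ in $L^2$. Finally, for a test function $w$, the improved Bochner inequality reads, after an integration by parts,
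\begin{equation}\label{eq:bochner}
\int\Psi\,(|H|^2+Kt^2)\le\int\Psi(\Delta w)^2+\la\Delta w\nabla w-t\nabla t,\nabla\Psi\ra
\end{equation}
for every non-negative $\Psi\in\W\cap L^\infty(\X)$ with bounded support.

\begin{lemma}\label{lem:bochner}
Inequality \eqref{eq:bochner} holds for every $w\in\dom(\Delta)$, provided that also $t|\nabla\Psi|\in L^2(\mm)$.
\end{lemma}
\begin{proof}
Fix $\chi\in C^1_c([0,2);[0,1])$ equal to $1$ on $[0,1]$, and apply \eqref{eq:bochner} to $w_j$ and $\Psi\chi(t_j/k)$. Along a subsequence all convergences hold a.e., and $|\Delta w_j|+|H_j|+t_j\le G$ for some $G\in L^2(\mm)$. The integrands are bounded by a multiple of $G^2+kG|\nabla\Psi|$, so we may let $j\to\infty$. The new integrands are bounded, uniformly in $k$, by a multiple of $G^2+Gt|\nabla\Psi|$, so we may let $k\to\infty$.
\end{proof}

\subsection{A substitute for the Sobolev inequality}
\begin{lemma}\label{lem:log}
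Let $\sigma\ge1$ satisfy $\sigma-1\in\W(\X)$ and $\fint_{B_r}\sigma\le2$. Let $g:=\eta\sigma^{q/2}$, where $q:\X\to[1,2]$ and $\eta\ge0$ are Lipschitz and $\eta=0$ outside $B_r$. Then, with an absolute constant $C$,
\begin{equation}\label{eq:log}
\int g^2\log^2\sigma\le Cr^2\int\big(|\nabla g|^2+g^2|\nabla\log\sigma|^2\big)+C(1+K^-r^2)^2\int g^2 .
\end{equation}
Here $\nabla g$ is given by the chain rule. In particular, taking $q=2$, we have $\eta\sigma\log\sigma\in L^2(\mm)$.
\end{lemma}
\begin{proof}
Let $h\in\W(\X)$ vanish outside a set $E\subset B_r$ of positive measure. Apply \ref{F:HWI} to the normalizations of $h^2\mm$ and $\mm|_{B_r}$. By Jensen's inequality,
\[
\|h\|_2\log\frac{\mm(B_r)}{\mm(E)}\le4r\|\nabla h\|_2+2K^-r^2\|h\|_2 .
\]
For integers $j\ge0$, the function $h_j:=g\,(1-|\log\sigma-j|)_+$ vanishes outside $B_r\cap\{\sigma>e^{j-1}\}$. This set has measure at most $e^{2-j}\mm(B_r)$. Hence
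\[
(j+1)\|h_j\|_2\le4r\|\nabla h_j\|_2+(3+2K^-r^2)\|h_j\|_2 .
\]
We square and sum over $j$. At each point at most two of the $h_j$ are non-zero, $g^2/2\le\sum h_j^2\le g^2$, and $\log\sigma\le j+1$ where $h_j\ne0$. This gives \eqref{eq:log}.
\end{proof}

\section{Regularity for the regularized operators}\label{sec:reg}
\begin{definition}[Admissible operators]
Let $a\in C^1([0,\infty))$ be positive, constant near $0$ and near $\infty$, with $a(1)=1$. Put
\[
s(t):=ta(t),\qquad\kappa(t):=s'(t)/a(t),\qquad\Phi(t):=\int_0^ts,\qquad\vv(\xi):=a(|\xi|)\xi .
\]
The operator $\LL w:=\div\,\vv(\nabla w)$ is \emph{admissible} if $\kappa$ takes values between $\kappa_0:=\min\{1,p-1\}$ and $\kappa_1:=\max\{1,p-1\}$.
\end{definition}
The Laplacian is admissible. Choosing $\kappa=1+(p-2)\chi$ with a cut-off $\chi$, we obtain for each $j$ an admissible operator with $a(t)=t^{p-2}$ on $[1/j,j]$. As $j\to\infty$, the corresponding $\vv(\xi)$ converge to $|\xi|^{p-2}\xi$ uniformly for bounded $\xi$. For every admissible operator, $a(t)$ lies between $1$ and $t^{p-2}$, and
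\begin{equation}\label{eq:growth}
\lambda^{\kappa_0}s(t)\le s(\lambda t)\le\lambda^{\kappa_1}s(t)\qquad(\lambda\ge1).
\end{equation}
The map $\vv$ is Lipschitz and strongly monotone, with constants depending on $a$.

Given $w$, we write $v:=\vv(\nabla w)$, and $a,s,\kappa$ for the values of these functions at $t=|\nabla w|$. The differential of $\vv$ at $\nabla w$ is
\[
A:=a\,({\rm Id}+(\kappa-1)e\otimes e).
\]

The next lemma is a global counterpart, without local compactness, of the result on non-degenerate equations in \cite{SV}.

\begin{lemma}\label{lem:domain}
If $\LL$ is admissible, $w\in\W(\X)$ and $f:=\LL w\in L^2(\mm)$, then $w\in\dom(\Delta)$.
\end{lemma}
\begin{proof}
Here the constants depend on $a$ and $K$. Write $\Phi(t)=ct^2/2+\Phi_1(t)$ with $c:=\inf s'>0$. Then $\Phi_1$ is convex, $\Phi_1(0)=0$ and $0\le\Phi_1'(t)\le Ct$. By \ref{F:heat} and Jensen's inequality, for $h\in(0,1)$,
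\[
\int\Phi_1(|\nabla P_hw|)\le\int\Phi_1(e^{K^-h}t)\le\int\Phi_1(t)+Ch\|t\|_2^2 .
\]
Since $w$ minimizes $g\mapsto\int\Phi(|\nabla g|)+fg$ in $\W(\X)$, we get
\[
\tfrac c2\big(\|\nabla w\|_2^2-\|\nabla P_hw\|_2^2\big)\le\|f\|_2\|w-P_hw\|_2+Ch\|t\|_2^2 .
\]
By the spectral theorem and the inequality $\lambda(1-e^{-2h\lambda})\ge(1-e^{-h\lambda})^2/h$, the left-hand side is at least $\frac c{2h}\|w-P_hw\|_2^2$. So $\|w-P_hw\|_2/h$ stays bounded as $h\to0$, which means that $w\in\dom(\Delta)$.
\end{proof}

Let $w\in\dom(\Delta)$. Put $H_e:=\la e,\nabla t\ra$ and $\nabla^\perp t:=\nabla t-H_ee$. Since $H$ is symmetric,
\[
|H|^2=H_e^2+2|\nabla^\perp t|^2+|H^\perp|^2,
\]
where $H^\perp$ is the restriction of $H$ to the orthogonal complement of $e$. The Leibniz rule gives $\LL w=a\Delta w+ta'H_e$. It also gives $v\in H^{1,2}_C(T\X)$, with $\nabla v=aH+a'\nabla t\otimes\nabla w$. This is clear for the test functions $w_j$, and it passes to the limit because $a'$ has compact support. Therefore
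\begin{equation}\label{eq:pointwise}
\begin{split}
|\nabla v|^2&=a^2\big(\kappa^2H_e^2+(1+\kappa^2)|\nabla^\perp t|^2+|H^\perp|^2\big)\le\Cp\,Q,\\
Q&:=a^2\big(\kappa^2H_e^2+2\kappa|\nabla^\perp t|^2+|H^\perp|^2\big),
\end{split}
\end{equation}
because $1+\kappa^2\le2\Cp\kappa$ for $\kappa\in[\kappa_0,\kappa_1]$. We also have $|A\nabla t|+|\nabla s|\le C|\nabla v|$. Pointwise inequalities such as \eqref{eq:pointwise} are known in the Euclidean setting \cite{CM,GuMo}.

\begin{lemma}[Bochner-type inequalities]\label{lem:master}
Let $\LL$ be admissible, $w\in\dom(\Delta)$ and $f:=\LL w$. For every non-negative $\phi\in\W\cap L^\infty(\X)$ with bounded support and $t|\nabla\phi|\in L^2(\mm)$,
\begin{equation}\label{eq:B2}
\int\phi\,(Q+Ks^2)+s\la A\nabla t,\nabla\phi\ra\le\int\phi f^2+f\la v,\nabla\phi\ra .
\end{equation}
If $f\in\W(\X)$, then for every non-negative $\phi\in\W(\X)$,
\begin{equation}\label{eq:B1}
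\int\la A\nabla t,\nabla\phi\ra\le\int\phi\,\big(K^-s-\la e,\nabla f\ra\big).
\end{equation}
\end{lemma}
\begin{proof}
Let $b\in C^1([0,\infty))$ be positive, with $b$ and $(1+t)b'$ bounded. Use Lemma \ref{lem:bochner} with $\Psi=\phi ab$, and compare its right-hand side with
\[
f\,\div(\phi b\nabla w)=(a\Delta w+ta'H_e)\big(\phi b\Delta w+\phi tb'H_e+bt\la e,\nabla\phi\ra\big).
\]
The terms containing $\Delta w$ agree, and we find
\[
\int\phi\,(Q_b+Kabt^2)+bt\la A\nabla t,\nabla\phi\ra\le\int f\,\div(\phi b\nabla w),
\]
where
\begin{align*}
Q_b&=ab|H|^2+t(ab)'|\nabla t|^2+t^2a'b'H_e^2\\
&=s'(tb)'H_e^2+\big(a(tb)'+bs'\big)|\nabla^\perp t|^2+ab|H^\perp|^2 .
\end{align*}
For $b=a$ this is \eqref{eq:B2}. For \eqref{eq:B1} we may assume by density that $\phi\in\LIP_{bs}(\X)$. Take $b=(t^2+\delta)^{-1/2}$, so that $Q_b\ge0$. Integrate the right-hand side by parts and let $\delta\to0$, recalling that $\nabla t=0$ a.e.\ on $\{t=0\}$.
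\end{proof}

\begin{lemma}\label{lem:qual}
Let $\LL$ be admissible and $w\in\dom(\Delta)\cap L^\infty(\mm)$. Suppose that $f:=\LL w\in\W\cap L^\infty(\X)$ and that $|\nabla f|/(1+t)$ is bounded. Then $w$ is Lipschitz.
\end{lemma}
\begin{proof}
Let $\phi:=T_+(t+w^2-M)$. If $M$ is large, then $t$ is large on $\{\phi>0\}$, so there $a$ equals a constant $a_\infty$ and $A=a_\infty{\rm Id}$. Testing $\LL w=f$ with $2w\phi$ gives $a_\infty\int\la\nabla w^2,\nabla\phi\ra=-2\int\phi(wf+a_\infty t^2)$. Adding \eqref{eq:B1}, we get
\[
a_\infty\int|\nabla\phi|^2\le\int\phi\,\big(C_*(1+t)-2a_\infty t^2\big)
\]
with $C_*$ independent of $M$. For $M$ large the bracket is negative on $\{\phi>0\}$. So $\phi=0$, and \ref{F:heat} applies.
\end{proof}

\section{Approximation results for the $p$-Laplacian}\label{sec:approx}
\begin{prop}\label{prop:approx}
Let $U\in W^{1,p}(\X)$ and $V:=|\nabla U|^{p-2}\nabla U$. Let $G\subset\X$ be Borel and $f\in L^2(G)$, and suppose that
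\begin{equation}\label{eq:G}
\int\la V,\nabla\phi\ra=-\int_Gf\phi\quad\text{for all $\phi\in W^{1,p}\cap L^2\cap L^\infty(\X)$ vanishing a.e.\ outside $G$.}
\end{equation}
Let $0\le g_n\in L^2(\mm)$ satisfy $g_n\ge|f|$ on $G$ and $g_n\ge n$ on $B_n\setminus G$. Then there are admissible operators $\LL_n$, numbers $\eps_n>0$ and $M_n\ge0$, functions $u_n\in\LIP_{bs}(\X)$ converging to $U$ in $W^{1,p}(\X)$, and $w_n\in\dom(\Delta)\cap L^\infty(\mm)$, such that
\begin{equation}\label{eq:wn}
\LL_nw_n=g_nT(z_n/\eps_n)+T(z_n)+M_n(z_n)_+,\qquad z_n:=w_n-u_n,
\end{equation}
and, along a subsequence,
\[
T(z_n)\to0\text{ in }L^2(\mm),\qquad\nabla w_n\to\nabla U\text{ a.e.},\qquad\vv_n(\nabla w_n)\to V\text{ in $L^{q_0}$ on bounded sets.}
\]
One can take either $M_n=0$, or $M_n$ such that $(z_n)_+\to0$ in $L^p$ on bounded sets. If $U$ takes values in a closed interval containing $0$, so does $w_n$.
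\end{prop}
\begin{proof}
\textsc{Step 1: Construction.} Let $E:=\frac1p\int|\nabla U|^p$. Choose $u_n$ by \ref{F:ind}, truncated to the given interval if there is one. Choose $\LL_n$ with $a_n(t)=t^{p-2}$ on $[1/j_n,j_n]$, where $j_n\to\infty$ so fast that $\int\Phi_n(|\nabla u_n|)\to E$. Choose $\eps_n\in(0,1)$ with $\int\min\{g_n^2,\eps_ng_n\}\to0$, and let $M_n\ge0$ be arbitrary.

Let $\Pi_n(x,\cdot)$ be the primitive, vanishing at $0$, of the right-hand side of \eqref{eq:wn} as a function of $z_n$. The functional
\[
w\mapsto\int\Phi_n(|\nabla w|)+\Pi_n(\cdot,w-u_n)
\]
is convex and continuous on $\W(\X)$. It does not increase when $w$ is truncated to the smallest closed interval containing $0$ and the range of $u_n$. On functions with values in that interval it is coercive. So it has a minimizer $w_n$ with values in that interval. This solves \eqref{eq:wn}, and $w_n\in\dom(\Delta)$ by Lemma \ref{lem:domain}. Comparison with $u_n$ gives
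\begin{equation}\label{eq:energy}
\int\Phi_n(|\nabla w_n|)+\frac{M_n}2\int(z_n)_+^2\le E+o(1).
\end{equation}
Since $|z_n|\le2\|u_n\|_\infty$, the assertion on $(z_n)_+$ follows if $M_n$ is large enough.

\textsc{Step 2: Convergence in measure.} Put $y_n:=T(z_n)$ and $\xi_n:=\nabla(u_n+y_n)$. Where $\nabla y_n\ne0$ we have $\xi_n=\nabla w_n$. By convexity, $\Phi_n(|\xi_n|)\le\Phi_n(|\nabla u_n|)+\la\vv_n(\nabla w_n),\nabla y_n\ra$. Test \eqref{eq:wn} with $y_n$, and use that $g_n|y_n|\le\frac12y_n^2+\min\{g_n^2,\eps_ng_n\}$ on $\{|y_n|<\eps_n\}$. We obtain
\begin{equation}\label{eq:yn}
\int\Phi_n(|\xi_n|)+\int g_n|y_n|+\frac12\int y_n^2\le E+o(1).
\end{equation}
Let $r:=\min\{p,2\}$. By \eqref{eq:growth}, $\Phi_n(t)\ge(t^r-1)/r$. So along a subsequence $y_n\rightharpoonup y$ in $L^2(\mm)$, with $y\in W^{1,r}_\loc(\X)$, and $\xi_n\rightharpoonup\xi:=\nabla U+\nabla y$ in $L^r$ on bounded sets. Moreover $|y|\le1$, and $y=0$ a.e.\ outside $G$. Define
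\[
D_n:=\Phi_n(|\xi_n|)-\Phi_n(|\xi|)-\la\vv_n(\xi),\xi_n-\xi\ra\ge0,\qquad S_k:=B_k\cap\{|\xi|\le k\}.
\]
On $S_k$ both $\Phi_n(|\xi|)$ and $\vv_n(\xi)$ converge uniformly. Hence \eqref{eq:yn} gives, for every $k$,
\begin{equation}\label{eq:Dn}
\frac1p\int_{S_k}|\xi|^p+\int_G|f||y|+\limsup_n\Big(\int_{S_k}D_n+\frac12\int y_n^2\Big)\le E .
\end{equation}
In particular $|\nabla y|\in L^p(\mm)$. For $\delta>0$, the function $y-\delta T(y/\delta)$ is bounded and vanishes outside a set of finite measure. By \ref{F:ind} it can be used in \eqref{eq:G}, and letting $\delta\to0$ we get $\int\la V,\nabla y\ra=-\int_Gfy$. By convexity, $\frac1p\int|\xi|^p\ge E-\int_G|f||y|$. The upper limit in \eqref{eq:Dn} is non-decreasing in $k$, so it must vanish for all $k$.

Thus $y_n\to0$ in $L^2(\mm)$, $\xi=\nabla U$, and $D_n\to0$ in $L^1(S_k)$. The Hessian of $\Phi_n(|\cdot|)$ at a vector of length $t>0$ is at least $\kappa_0\min\{1,t^{p-2}\}$, independently of $n$. It follows that $\xi_n\to\nabla U$ in measure on $S_k$. Since $\mm(\{|z_n|\ge1\})\to0$, a subsequence satisfies $\nabla w_n\to\nabla U$ a.e.

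\textsc{Step 3: Convergence of the vector fields.} Now $\Phi_n(|\nabla w_n|)\to|\nabla U|^p/p$ a.e. By \eqref{eq:energy} and Scheff\'e's lemma, the convergence also holds in $L^1(\mm)$. Since $q_0=1+1/\kappa_1$, \eqref{eq:growth} gives $s_n(t)^{q_0}\le1+ts_n(t)\le1+C\Phi_n(t)$. The last assertion follows from Vitali's theorem.
\end{proof}

\begin{remark}\label{rmk:cut}
Let $u\in\dom(\Delta_p,B_R)$ with $f=\Delta_pu\in L^2(B_R)$, and let $R'<R''<R$. Then \eqref{eq:G} holds for $G=B_{R'}$ and $U=\chi u$, where $\chi\in\LIP_{bs}(B_R)$, $0\le\chi\le1$ and $\chi=1$ on $B_{R''}$. If $u\in W^{1,p}(\X)$ and $\Delta_pu\in L^2(\mm)$, then it holds for $G=\X$ and $U=u$. Both claims follow from the density of Lipschitz functions, by truncation and cut-off.
\end{remark}

\section{Uniform a priori estimates}
In this section $\LL$ is an admissible operator. The constants in Propositions \ref{prop:second}, \ref{prop:sup} and \ref{prop:grad} do not depend on it.

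\subsection{Second-order estimates}\label{sec:second}
Let $w\in\dom(\Delta)$ and $f=\LL w$. Take $\phi=\eta^2$ in \eqref{eq:B2}, with $\eta\in\LIP_{bs}(\X)$. By \eqref{eq:pointwise} and Young's inequality, for $\delta>0$,
\begin{equation}\label{eq:sharp}
(\Cp^{-1}-\delta)\int\eta^2|\nabla v|^2+K\int\eta^2|v|^2\le(1+\delta)\int\eta^2f^2+\frac C\delta\int|\nabla\eta|^2|v|^2 .
\end{equation}
For $p>2$ the energy does not control the last integral, and we have to lower its exponent.

\begin{prop}\label{prop:second}
There are $\theta=\theta(p)$ and $C=C(p,K^-R^2)$ such that \eqref{eq:local} holds with $v=\vv(\nabla w)$ and $f=\LL w$, for every $w\in\dom(\Delta)$ and every ball $B_R$.
\end{prop}
\begin{proof}
By scaling the distance we assume $R=1$; the argument below uses only the bounds on $\kappa$, which scaling preserves. The number $\theta$ is fixed at the end. Define $k$ by $k^{q_0}\mm(B_\theta)=\int_{B_1}s^{q_0}$. We may assume $k>0$. Put $\sigma:=\max\{s/k,1\}$, so that $\fint_{B_r}\sigma\le2$ for all $r\in[\theta,1]$.

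Let $\eta\ge0$ be Lipschitz and zero outside $B_1$, and let $q:\X\to[q_0,2]$ be Lipschitz. By the last assertion of Lemma \ref{lem:log}, we can use $\phi=\eta^2\sigma^{q-2}$ in \eqref{eq:B2}. We have
\[
\nabla\phi=\sigma^{q-2}\big(2\eta\nabla\eta+\eta^2\log\sigma\,\nabla q+(q-2)\eta^2\nabla\log\sigma\big)
\]
and
\[
s\la A\nabla t,\nabla\log\sigma\ra=1_{\{s>k\}}\,a^2\big(\kappa^2H_e^2+\kappa|\nabla^\perp t|^2\big)\in[0,Q].
\]
Therefore
\begin{multline*}
(q_0-1)\int\eta^2\sigma^{q-2}Q\le\int\eta^2\sigma^{q-2}\big(f^2+|f||\nabla s|+K^-s^2\big)\\
+\int\sigma^{q-2}s\,\big(|f|+|A\nabla t|\big)\big(2\eta|\nabla\eta|+\eta^2|\nabla q|\log\sigma\big).
\end{multline*}
By \eqref{eq:pointwise} and Young's inequality,
\begin{equation}\label{eq:var}
\int\eta^2\sigma^{q-2}|\nabla v|^2\le C\int\eta^2f^2+Ck^2\int\sigma^q\big(|\nabla\eta|^2+K^-\eta^2+\eta^2|\nabla q|^2\log^2\sigma\big).
\end{equation}

Let $r\in[\theta,1]$ and $q_0\le q_1<q_1+\gamma\le2$. Take $\eta=T_+(2-2\sfd(x_0,\cdot)/r)$ and $q=q_1+\gamma T_+(2-4\sfd(x_0,\cdot)/r)$. Then $q=q_1$ where $\nabla\eta\ne0$. Put $g:=\eta\sigma^{q/2}$. Since $k|\nabla\sigma|\le|\nabla v|$, inequalities \eqref{eq:log} and \eqref{eq:var} give
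\[
\int g^2\log^2\sigma\le C_1\gamma^2\int g^2\log^2\sigma+C_1\int_{B_r}\big(\sigma^{q_1}+k^{-2}f^2\big)+C_2\int g^2,
\]
with $C_1=C_1(p)$ and $C_2=C_2(p,K^-)$. All these integrals are finite. We absorb the first term by requiring $C_1\gamma^2\le1/2$. We absorb the last one on the set $\{\log^2\sigma>2C_2+2\}$; outside this set $g\le C(p,K^-)$. Thus
\[
\int_{B_{r/4}}\sigma^{q_1+\gamma}\le C(p,K^-)\int_{B_r}\big(\sigma^{q_1}+k^{-2}f^2\big).
\]
Starting from $q_0$ and $r=1$, we reach the exponent $2$ after $j=j(p)\ge0$ steps. With $\theta:=4^{-j}/2$ we get
\[
k^2\int_{B_{2\theta}}\sigma^2\le C(p,K^-)\Big(k^2\mm(B_1)+\int_{B_1}f^2\Big).
\]
One more application of \eqref{eq:var}, with $q=2$, concludes the proof.
\end{proof}

\subsection{Estimate of the supremum}\label{sec:sup}
In RCD spaces, one-sided bounds on the Laplacian propagate along Hamilton--Jacobi flows \cite{MS,GTT}. We use a nonlinear version of this principle, for a flow with unit speed. In this subsection $d:=\sfd(x_0,\cdot)$.

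\begin{prop}\label{prop:sup}
There is $\theta=\theta(p)$ with the following property. Let $u\in\dom(\Delta)\cap L^\infty(\mm)$ satisfy $\LL u\ge-2-M(\min\{d-1,M-d\})_+$ for some $M>0$. Then
\[
\esssup_{B_\theta}u\le\left(\frac{4e^{K^-}}{\mm(B_\theta)}\int_{B_1}(1+u_+)^p\right)^{1/p}.
\]
\end{prop}
\begin{proof}
For $r\in[0,1]$ set $\Lambda(r):=M(r+\min\{d-1,M-d\})_+\in\LIP_{bs}(\X)$. Then $\Lambda(r)=0$ on $B_{1-r}$, and $\partial_r\Lambda\ge|\nabla\Lambda|$ a.e. Fix $\eps\in(0,1)$, and let $w$ be the solution given by \ref{F:mon} of
\[
\partial_rw=t+\eps Z,\qquad Z:=\LL w+\Lambda+K^-rs,\qquad w(0)=u,
\]
where as usual $t=|\nabla w|$ and $s=s(t)$. Constants denoted by $C_*$ may depend on all the data except $\eps$.

\textsc{Step 1: Regularity of the flow.} In this step constants may depend on $\eps$. Since $\LL u\in L^2(\mm)$, testing with $w-u$ gives $\|w(h)-u\|_2=O(h)$. The energy estimate for the difference quotients $(w(\cdot+h)-w)/h$ then gives $\partial_rw\in L^\infty(0,1;L^2)\cap L^2(0,1;\mathbb V)$. Hence $\LL w\in L^\infty(0,1;L^2)$. By the proof of Lemma \ref{lem:domain}, $w\in L^\infty(0,1;\dom(\Delta))$, so $t\in L^\infty(0,1;\mathbb V)$. It follows that $Z\in L^2(0,1;\mathbb V)\cap H^1(0,1;\mathbb V')$, with $Z(0)\ge-2$ and
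\[
\partial_rZ=\div(A\nabla\partial_rw)+\partial_r\Lambda+K^-s+K^-rs'\la e,\nabla\partial_rw\ra .
\]

\textsc{Step 2: $Z\ge-2$.} Let $\phi:=(-2-Z)_+$. By \eqref{eq:B1} with $f=Z-\Lambda-K^-rs$,
\[
\int\la A\nabla t,\nabla\phi\ra\le\int\phi\,\big(K^-s+\la e,\nabla\phi\ra+|\nabla\Lambda|+K^-rs'\la e,\nabla t\ra\big).
\]
On $\{\phi>0\}$ we have $\nabla\partial_rw=\nabla t-\eps\nabla\phi$. Therefore
\[
\frac12\frac{\rm d}{{\rm d}r}\int\phi^2=-\la\partial_rZ,\phi\ra\le-\eps\int\la A\nabla\phi,\nabla\phi\ra+\int(1+\eps K^-rs')\,\phi\,\la e,\nabla\phi\ra\le\frac{C_*}\eps\int\phi^2,
\]
and Gronwall's lemma gives $\phi=0$. Thus
\begin{equation}\label{eq:flow}
\partial_rw\ge t-2\eps,\qquad\LL w\ge-2-\Lambda-K^-s .
\end{equation}
In particular $w\ge u-2$. Testing the flow with $(w-\|u\|_\infty-r\|\Lambda\|_\infty)_+$ and using Gronwall's lemma again, we see that this function vanishes. So $|w|\le C_*$. Next, test the second inequality in \eqref{eq:flow} with $\eta^2e^w$, where $\eta\in\LIP_{bs}(\X)$ equals $1$ on $B_1$. This gives $\int_{B_1}t^2\le C_*$ for a.e.\ $r$.

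\textsc{Step 3: A Caccioppoli inequality.} Let $\Gamma\ge1$, $r_0:=1/(8\Gamma)$, and $\zeta:=(\frac12-d-\Gamma r)_+$ for $r\le r_0$. Then $\Lambda=0$ on $\{\zeta>0\}$. On this set define
\[
\omega:=1+w_+,\qquad\rho:=\zeta^{-1}+K^-\ge1,\qquad\Theta:=\frac{\omega^p\zeta}{s(\omega\rho)},\qquad\phi:=(1-\omega^{-1})\Theta,
\]
and put $\phi:=0$ elsewhere. Then $\phi$ is a locally Lipschitz function of $(w,\zeta)$, and it vanishes outside $S:=\{w>0,\ \zeta>0\}$. Since $p-\kappa_1=\kappa_0\le1$, on $S$ we have
\[
\partial_w\phi\ge\kappa_0\Theta/\omega,\qquad0\le\partial_\zeta\phi\le(1+\kappa_1)\Theta/\zeta .
\]
Test the second inequality in \eqref{eq:flow} with $\phi$. Writing $t_*:=(1+\kappa_1)\omega\rho/\kappa_0$, we obtain
\[
\kappa_0\int_S\frac\Theta\omega\,s(t)(t-t_*)\le2\int_S\Theta .
\]
Now $s(t)(t-t_*)\ge s(t_*)(t-t_*)$, and $1\le s(\omega\rho)\le s(t_*)\le Cs(\omega\rho)$ by \eqref{eq:growth}. Hence
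\begin{equation}\label{eq:cacc}
\int_S\omega^{p-1}\zeta\,t\le C_1\int_{\{\zeta>0\}}\omega^p(1+K^-\zeta),\qquad C_1=C_1(p)\ge1 .
\end{equation}

\textsc{Step 4: Conclusion.} Choose $\Gamma:=pC_1$ and $\theta:=r_0/2$. By Step 2 and an integration by parts,
\[
\int_S\omega^{p-1}\zeta Z\le C_*\int\zeta(Z+2)\le C_* .
\]
Together with \eqref{eq:cacc}, this gives
\[
\frac{\rm d}{{\rm d}r}\int\omega^p\zeta=p\int_S\omega^{p-1}\zeta\,(t+\eps Z)-\Gamma\int_{\{\zeta>0\}}\omega^p\le\Gamma K^-\int\omega^p\zeta+C_*\eps .
\]
Since $\zeta(r_0)\ge1/4$ on $B_\theta$, we deduce that
\begin{equation}\label{eq:Lp}
\int_{B_\theta}w(r_0)_+^p\le4e^{K^-}\int_{B_1}(1+u_+)^p+C_*\eps .
\end{equation}
Let $E\subset B_\theta$ have positive measure. Let $(\mu_\tau)_{\tau\in[0,1]}$ be a geodesic as in \ref{F:geo} from the normalization of $\mm|_E$ to that of $\mm|_{B_\theta}$. It is induced by a test plan whose curves have speed at most $r_0$. As $w\in H^1(0,1;\mathbb V)$, the map $\tau\mapsto\int w(\tau r_0)\,{\rm d}\mu_\tau$ is absolutely continuous. Its derivative is at least $r_0\int(\partial_rw-t)\,{\rm d}\mu_\tau\ge-2\eps$. So
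\[
\fint_Eu\le\fint_{B_\theta}w(r_0)+2\eps .
\]
We use \eqref{eq:Lp}, let $\eps\to0$, and take the supremum over $E$.
\end{proof}

\subsection{Obstacle problems and inf-convolutions}\label{sec:cone}
We prepare the gradient estimate with three lemmas.

\begin{lemma}\label{lem:obstacle}
Let $\ell>0$, and let $0\le\psi\in\LIP_{bs}(\X)$ be $\ell$-Lipschitz. Let $P:\W(\X)\to L^2(\mm)$ be a Lipschitz map. Suppose that for $w\in\dom(\Delta)$ the function $P(w)$ belongs to $\W(\X)$ and is constant on $\{|\nabla w|>\ell\}$. Put
\[
\cA w:=-\LL w+(\lambda+K^-a(\ell))w+P(w).
\]
If $\lambda$ is large enough, then for every $\lambda\ell$-Lipschitz $F\in\LIP_{bs}(\X)$ the problem
\begin{equation}\label{eq:VI}
w\le\psi,\qquad\la\cA w-F,g-w\ra\ge0\quad\text{for all }g\in\W(\X)\text{ with }g\le\psi
\end{equation}
has a unique solution $w\in\W(\X)$, and $w$ is $\ell$-Lipschitz. If $\LL=\Delta$ and $P=0$, any $\lambda>K^-$ is allowed.
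\end{lemma}
Note that \eqref{eq:VI} implies $\cA w\le F$ in $\X$. Equality holds against test functions bounded in absolute value by a multiple of $\psi-w$.
\begin{proof}
Take $\lambda>K^-\sup s'$ so large that $\cA$ is strongly monotone. By \ref{F:mon}, $w$ exists, and so does the solution $w_j$ of $\cA w_j+j(w_j-\psi)_+=F$. By Lemma \ref{lem:domain} we have $w_j\in\dom(\Delta)$, and then $f:=\LL w_j\in\W(\X)$. Write $t=|\nabla w_j|$. On $\{t>\ell\}$,
\[
K^-s(t)-\la e,\nabla f\ra\le K^-s(t)-(\lambda+K^-a(\ell))t+\lambda\ell\le-(\lambda-K^-\sup s')(t-\ell).
\]
So \eqref{eq:B1} with $\phi=(t-\ell)_+$ gives $t\le\ell$.

Testing the equation of $w_j$ with $w_j-w$, we find for some $c_*>0$
\[
c_*\|w_j-w\|_{\W}^2+j\|(w_j-\psi)_+\|_2^2\le-\la\cA w-F,w_j-w\ra .
\]
Hence $(w_j)$ is bounded and its weak limit points lie below $\psi$. By \eqref{eq:VI}, the upper limit of the right-hand side is at most $0$. So $w_j\to w$ in $\W(\X)$, and $|\nabla w|\le\ell$.
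\end{proof}

The use of obstacle problems to construct cut-off functions goes back to Gigli and Mosconi \cite{GiMo}. We need a quantitative version. Recall that $\nu=1+\log(\mm(B_R)/\mm(B_{R/32}))$.

\begin{lemma}[Cut-off]\label{lem:cutoff}
There is a $4/R$-Lipschitz function $\eta:\X\to[0,1]$ such that $\eta=0$ outside $B_{R/2}$, $\eta\ge1/2$ on $B_{R/32}$, and $\Delta\eta\ge-33\nu R^{-2}-2K^-$ in $\X$.
\end{lemma}
\begin{proof}
By scaling assume $R=1$. Apply Lemma \ref{lem:obstacle} with $\LL=\Delta$, $P=0$, $\ell=4$, $\lambda=K^-+1$ and $\psi=T_+(2-4\sfd(x_0,\cdot))$. Take $F$ with $0\le F\le F_0:=2K^-+1+32\nu$ and $F=F_0$ on $B_1$. Call the solution $\eta$. Choosing $g=\eta_+$ in \eqref{eq:VI} shows that $\eta\ge0$. Hence $\Delta\eta\ge-F_0$.

The function $y:=\psi-\eta\ge0$ vanishes outside $B_{1/2}$, and $\la\nabla\eta,\nabla y\ra\le|\nabla\psi|^2/4\le4$. Testing with $e^{4\nu y}-1$ gives
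\[
32\nu\int_{B_1}(e^{4\nu y}-1)\le4\nu\int_{B_1}e^{4\nu y}\la\nabla\eta,\nabla y\ra\le16\nu\int_{B_1}e^{4\nu y}.
\]
So $\int_{B_1}e^{4\nu y}\le2\mm(B_1)<e^\nu\mm(B_{1/32})$, and $y<1/4$ at some point of $B_{1/32}$. At that point $\eta>3/4$. The Lipschitz bound gives $\eta\ge1/2$ on $B_{1/32}$.
\end{proof}

In the next lemma, the identity $|\nabla h|=\ell$ is elementary for the metric slope. For the weak gradient it needs a proof, since we have no doubling condition.

\begin{lemma}[Inf-convolution with cones]\label{lem:cone}
Let $u\ge1$ be bounded and Lipschitz on $\X$. Suppose that $\LL u\le\Lambda$ in a bounded open set $O$, for a constant $\Lambda\ge0$. For $\ell>0$ put
\[
h:=\inf_{y\in\X}\big(u(y)+\ell\,\sfd(\cdot,y)\big),\qquad k:=\inf_{y\notin O}\big(u(y)+\ell\,\sfd(\cdot,y)\big),
\]
with $k=+\infty$ if $O=\X$. Then for every $\gamma>0$, in the open set $D:=\{h<\min\{k,u\}-\gamma\}$,
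\[
|\nabla h|=\ell\quad\text{a.e.},\qquad\qquad\Delta h\le\Lambda/a(\ell)+K^-h .
\]
\end{lemma}
\begin{proof}
The set $D$ lies within distance $\sup u/\ell$ of $O$, so it is bounded. Hence for $R$ large the function $\psi:=\min\{k,\ell(R-\sfd(x_0,\cdot))_+\}$ satisfies $\psi\ge h+\gamma$ on $D$. For $N>\Lambda$ define
\[
P(w):=N\max\big\{T_+(2|\nabla w|/\ell-1),\ T_+(2(w-u)+1)\big\}.
\]
This map satisfies the assumptions of Lemma \ref{lem:obstacle}, because $u\ge1$. Take $\lambda\ge N/\gamma$ large enough for that lemma, and let $w$ solve \eqref{eq:VI} with $F:=\min\{\lambda h+N-\Lambda,\lambda\psi\}$.

We claim that $w\le u$. Outside $O$ we have $w\le k\le u$. On $\{w>u\}$ we have $P(w)=N$, and so $\LL w\ge\lambda(w-u)+\Lambda$ there. For $\delta>0$, test this inequality and $\LL u\le\Lambda$ with $\phi:=(w-u-\delta)_+\in\LIP_{bs}(O)$. Subtracting,
\[
\lambda\int\phi^2\le-\int\la\vv(\nabla w)-\vv(\nabla u),\nabla\phi\ra\le0,
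\]
which proves the claim. Since $w$ is $\ell$-Lipschitz, it follows that $w\le h$.

In particular $w\le\psi-\gamma$ on $D$, and there
\begin{equation}\label{eq:cone}
\LL w=\Lambda+K^-a(\ell)w-\lambda(h-w)-(N-P(w))\le\Lambda+K^-a(\ell)h .
\end{equation}
Fix a non-zero $\zeta\in\LIP_{bs}(D)$, $\zeta\ge0$, and let $N\to\infty$. Test \eqref{eq:cone} with $\zeta$ and use $|\nabla w|\le\ell$. We obtain
\begin{equation}\label{eq:cone2}
\int\zeta\,(h-w)\to0,\qquad\int\zeta\,\big(1-P(w)/N\big)\to0 .
\end{equation}
The functions $\zeta^2(h-w)$ are then uniformly Lipschitz and tend to $0$ weakly in $\W(\X)$. Testing the inequality in \eqref{eq:cone} with them, we find
\[
\limsup\int\zeta^2\la\vv(\nabla w)-\vv(\nabla h),\nabla w-\nabla h\ra\le0 .
\]
So $\zeta\nabla w\to\zeta\nabla h$ in $L^2$. Since $h<u$ on $D$, the second limit in \eqref{eq:cone2} forces $|\nabla h|=\ell$ a.e.\ on $\{\zeta>0\}$. Finally \eqref{eq:cone} passes to the limit and gives $a(\ell)\Delta h=\LL h\le\Lambda+K^-a(\ell)h$ in $D$.
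\end{proof}

\subsection{Gradient estimates}\label{sec:grad}
\begin{prop}\label{prop:grad}
Suppose that $K^-\le1$. Let $u:\X\to[0,1/8]$ be Lipschitz, with $|\LL u|\le2$ in a bounded open set $B$. Let $\eta:\X\to[0,1]$ be $1$-Lipschitz, with $\Delta\eta\ge-1$ in $\X$ and $\sfd(\{\eta>0\},\X\setminus B)\ge1$. Then $\eta|\nabla u|\le C(p)$ a.e.
\end{prop}
\begin{proof}
Let $\mu\in(0,1/100]$, to be chosen depending only on $p$. Put $\delta:=\mu^3$, $b:=\delta\eta$ and $\chi(\alpha):=\sqrt{1+\alpha^2}-1$. Note that $|\chi'(\alpha)|\le\min\{1,|\alpha|\}$ and $0\le\chi''\le1$.

A \emph{configuration} consists of points $x_1,x_2,x_3\in\X$, a slope $\ell>0$ and a level $\tau\in\rr$. To it we attach $d_1:=\sfd(x_1,x_2)$, $d_2:=\sfd(x_2,x_3)$, $d:=d_1+d_2$ and
\begin{gather*}
\sigma:=1-\ell b(x_2),\qquad\alpha:=u(x_1)+\ell d_1+\frac{\sigma^2}2+\frac\sigma8-\tau,\qquad\beta:=\alpha+\mu\chi(\alpha)+\ell d_2-\frac\sigma8,\\
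J:=u(x_3)-u(x_1)-\ell d-\frac{\sigma^2}2-\mu\chi(\alpha)-\mu\chi(\beta).
\end{gather*}
The last two terms serve to keep $x_2$ away from $x_1$ and $x_3$. Let $m\le1/8$ be the supremum of $J$ over all configurations.

\textsc{Step 1: A modulus of continuity.} We claim that for any three points with $b(x_2)>0$ and $\varrho:=d/b(x_2)\in(0,1/2]$,
\begin{equation}\label{eq:mod}
u(x_3)-u(x_1)\le m+\varrho-\varrho^2/2+2\delta\varrho^2 .
\end{equation}
Take $\ell:=(1-\varrho)/b(x_2)$, so that $\ell d=(1-\varrho)\varrho\ge\varrho/2$. Join $x_3$ to $x_1$ through $x_2$ by a curve of length at most $(1+\eps)d$, where $0<\eps\le\varrho$. On this curve $\sigma(y):=1-\ell b(y)$ satisfies $|\sigma(y)-\varrho|\le\delta\varrho$. The function $\ell\,\sfd(y,x_3)-\sigma(y)/8$ is negative at $x_3$. It is positive at $x_1$ or at $x_2$, since one of these has distance at least $d/3$ from $x_3$. So it vanishes at some point $y$ of the curve. Use $y$ as the middle point and choose $\tau$ so that $\alpha=0$. Then $\beta=0$ too, and
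\[
m\ge u(x_3)-u(x_1)-(1+\eps)(1-\varrho)\varrho-(1+\delta)^2\varrho^2/2 .
\]
Letting $\eps\to0$ proves \eqref{eq:mod}.

If $m\le0$, then \eqref{eq:mod} shows that the slope of $u$ is at most $1/b$ on $\{b>0\}$, which is the assertion. So we assume $m>0$ and look for a contradiction.

\textsc{Step 2: Almost maximal configurations.} Put $\varrho_0:=m/(2\Lip(u))$ and $\eps:=\frac18\min\{m/2,\delta\varrho_0^2\}$. We claim that $J>m-8\eps$ implies
\begin{equation}\label{eq:near}
d_1>0,\qquad d_2>0,\qquad2|\alpha|\le\sigma,\qquad0<\sigma<\frac12,\qquad\frac1{2\delta}<\ell<\frac1{8\varrho_0}.
\end{equation}
Since $J>m/2$, we have $|\sigma|<1/2$, $\ell d<1/8$ and $d\ge\varrho_0$. This gives the bounds on $\ell$, and it shows that $\varrho:=d/b(x_2)\in[\varrho_0,1/4)$. From $\ell d=(1-\sigma)\varrho$ we get
\[
\ell d+\sigma^2/2=\varrho-\varrho^2/2+(\sigma-\varrho)^2/2 .
\]
Hence \eqref{eq:mod} yields
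\[
(\sigma-\varrho)^2/2+\mu\chi(\alpha)+\mu\chi(\beta)\le2\delta\varrho^2+8\eps\le3\mu^3\varrho^2 .
\]
It follows that $|\sigma-\varrho|\le\mu\varrho$ and $|\alpha|,|\beta|\le3\mu\varrho$. By the definition of $\beta$, we then have $|\ell d_2-\varrho/8|\le10\mu\varrho$. So $0<\ell d_2<\varrho/4<\ell d$, and \eqref{eq:near} follows.

\textsc{Step 3: Two inf-convolutions.} Fix $\tau$ such that some configuration with level $\tau$ has $J>m-\eps$. Let $\Xi(h):=h+\mu\chi(h-\tau)$, so that $|\Xi'-1|\le\mu$ and $0\le\Xi''\le\mu$. For $\ell>0$ define the following bounded Lipschitz functions on $\X$:
\begin{gather*}
V:=\inf_y\big(u(y)+\ell\,\sfd(\cdot,y)\big),\qquad\sigma:=1-\ell b,\qquad\alpha:=V+\frac{\sigma^2}2+\frac\sigma8-\tau,\\
G:=V+\frac{\sigma^2}2+\mu\chi(\alpha),\qquad h_\ell:=\inf_y\big(G(y)+\ell\,\sfd(\cdot,y)\big),\qquad z_\ell:=u-\Xi(h_\ell).
\end{gather*}
As a function of $u(x_1)+\ell d_1$, the quantity $J$ is decreasing and $2$-Lipschitz. Therefore
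\begin{equation}\label{eq:supJ}
\sup_{x_1}J=u(x_3)-\Xi\big(G(x_2)+\ell d_2\big),\qquad\sup_{x_1,x_2}J=z_\ell(x_3).
\end{equation}
Fix $\ell$ for which $E:=\{z_\ell>m-2\eps\}$ is not empty. Then $\ell>1/(2\delta)$. Moreover $E\subset B$, because $J>0$ implies $\eta(x_2)>0$ and $d_2<1$. Consider the open set
\[
O:=\{V<u-\eps\}\cap\{|\alpha|<\sigma<1/2\}\subset\{\eta>0\}.
\]
Suppose that $\sup_{x_1}J>m-4\eps$ for given $x_2,x_3$. Applying \eqref{eq:near} along a maximizing sequence of points $x_1$, we get $x_2\ne x_3$ and $|\alpha(x_2)|<\sigma(x_2)<1/2$. Also by \eqref{eq:near}, the choice $x_1=x_2$ gives $J\le m-8\eps$, whence $u(x_2)-V(x_2)>2\eps$. So $x_2\in O\setminus\{x_3\}$. By \eqref{eq:supJ} and $\Xi'\le2$, this implies
\begin{equation}\label{eq:gap}
h_\ell<\min\Big\{G,\ \inf_{y\notin O}\big(G(y)+\ell\,\sfd(\cdot,y)\big)\Big\}-\eps\qquad\text{on }E .
\end{equation}

Apply Lemma \ref{lem:cone} to $u+1$ and the open set $B$. On $\{\eta>0\}$ the function $k$ of that lemma is at least $1+\ell$. Since $s(\ell)\ge1$, we obtain
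\[
|\nabla V|=\ell,\qquad\Delta V\le2\ell/s(\ell)+2\le4\ell\qquad\text{in }O .
\]
We also have $|\nabla\sigma|\le\delta\ell$, $\Delta\sigma\le\delta\ell$, and $|\nabla\alpha|\le2\ell$ in $O$. As a function of $(V,\sigma)$, the partial derivatives of $G$ satisfy in $O$
\[
G_V=1+\mu\chi'(\alpha)\in[0,2],\qquad G_\sigma=\sigma+\mu\chi'(\alpha)\big(\sigma+\tfrac18\big)\in[0,1],
\]
where we used $|\chi'(\alpha)|\le|\alpha|<\sigma$. So we can test the inequalities for $\Delta V$ and $\Delta\sigma$ with $\phi G_V$ and $\phi G_\sigma$, for $0\le\phi\in\LIP_{bs}(O)$. Using $1\le2\delta\ell$, we get
\[
\Delta G\le8\ell+\delta\ell+G_V|\nabla\sigma|^2+\mu\chi''(\alpha)|\nabla\alpha|^2\le(18\delta+2\delta^2+4\mu)\ell^2\le5\mu\ell^2\qquad\text{in }O .
\]
Now apply Lemma \ref{lem:cone} to the Laplacian, the function $G+1$ and the open set $O$. By \eqref{eq:gap}, and since $h_\ell\le u\le1$ on $E$,
\[
|\nabla h_\ell|=\ell,\qquad\Delta h_\ell\le5\mu\ell^2+2\le6\mu\ell^2\qquad\text{in }E .
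\]

\textsc{Step 4: An integral inequality for each slope.} Write $\Xi',\Xi''$ for the values of these functions at $h_\ell$. In $E$ we have $\vv(\nabla\Xi(h_\ell))=\ell^{-1}s(\ell\Xi')\nabla h_\ell$. By Step 3 and \eqref{eq:growth},
\[
\LL\,\Xi(h_\ell)\le6\mu\ell\,s(\ell\Xi')+\ell^2s'(\ell\Xi')\,\Xi''\le C\mu\ell\,s(\ell)\qquad\text{in }E .
\]
On the other hand, $\LL u\ge-2\ge-\mu\ell s(\ell)$ in $E$. Put $m_0:=m-\eps$ and test both inequalities with $(z_\ell-m_0)_+\in\LIP_{bs}(E)$. With $t:=|\nabla u|$,
\[
\la\vv(\nabla u)-\vv(\nabla\Xi(h_\ell)),\nabla z_\ell\ra\ge\big(s(t)-s(\ell\Xi')\big)(t-\ell\Xi')\ge c\,\ell s(\ell)\min\{|t/\ell-\Xi'|,1\}^2 .
\]
We conclude that, for every $\ell>0$,
\begin{equation}\label{eq:each}
\int_{\{z_\ell>m_0\}}\min\{|t/\ell-\Xi'(h_\ell)|,1\}^2\le C_1\mu\int(z_\ell-m_0)_+,\qquad C_1=C_1(p).
\end{equation}

\textsc{Step 5: Averaging over the slope.} The set $\mathcal S:=\{(x,\ell):z_\ell(x)>m_0\}$ is open and nonempty. It is contained in $B\times[1/(2\delta),1/(8\varrho_0)]$. Fix a point $x$ at which its section is not empty.

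If a configuration with $x_3=x$ has $J>0$, then $\ell b(x_2)\in(\frac12,\frac32)$ and $\ell d<\frac18$. Hence $\lambda:=\ell b(x)\in(\frac14,2)$ and $d\le b(x)/2$. For fixed $x_1,x_2$ with $d\le b(x)/2$, the quantities $\ell d_1$, $\ell d_2$ and $\sigma$ are affine functions of $\lambda$ with coefficients bounded by $2$. So the first two derivatives of $J$ with respect to $\lambda\in[\frac14,2]$ are bounded by an absolute constant $C_0$. By \eqref{eq:supJ}, the function $z(\lambda):=z_\ell(x)_+$ is $C_0$-Lipschitz on $[\frac14,2]$, and $z(\lambda)+C_0\lambda^2/2$ is convex there.

Let $I$ be a connected component of $\{z>m_0\}$. Then $z=m_0$ at both ends of $I$. By semiconvexity, $z-m_0\le C_0|I|^2/8$ on $I$, and thus
\begin{equation}\label{eq:upper}
\int_I(z-m_0)\,\frac{{\rm d}\lambda}\lambda\le C_0|I|^3 .
\end{equation}
On $I$, the function $h_\ell(x)=\Xi^{-1}(u(x)-z(\lambda))$ is $2C_0$-Lipschitz in $\lambda$. So $q(\lambda):=\lambda\,\Xi'(h_\ell(x))-t(x)b(x)$ satisfies $q'\ge1-\mu-4C_0\mu\ge1/2$ if $\mu$ is small. Hence $|q|\ge|I|/8$ on at least half of $I$. Since $|t/\ell-\Xi'|=|q|/\lambda$ and $|I|\le2$,
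\begin{equation}\label{eq:lower}
\int_I\min\{|t/\ell-\Xi'(h_\ell)|,1\}^2\,\frac{{\rm d}\lambda}\lambda\ge2^{-10}|I|^3 .
\end{equation}
Integrate \eqref{eq:each} with respect to ${\rm d}\ell/\ell$. By Fubini's theorem, \eqref{eq:upper} and \eqref{eq:lower}, the number
\[
\mathcal I:=\iint_{\mathcal S}(z_\ell-m_0)\,{\rm d}\mm\,\frac{{\rm d}\ell}\ell\in(0,\infty)
\]
satisfies $\mathcal I\le2^{10}C_0C_1\mu\,\mathcal I$. This is a contradiction if $\mu$ is small enough, depending only on $p$.
\end{proof}

\section{Proof of the main results}
\subsection{Second-order regularity}
\begin{proof}[Proof of Theorem \ref{thm:local} i)]
Apply Proposition \ref{prop:approx} as in Remark \ref{rmk:cut}, with $G=B_{R/2}$, $M_n=0$ and $g_n=|f|1_G+n1_{B_n\setminus G}$. Put $v_n:=\vv_n(\nabla w_n)$. On $G$ we have
\begin{equation}\label{eq:fn}
|\LL_nw_n|\le|f|+|T(z_n)|,\qquad\|T(z_n)\|_2\to0,\qquad v_n\to v\text{ in $L^{q_0}$}.
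\end{equation}
Apply Proposition \ref{prop:second} in $B_{R/2}$, and halve $\theta$. For every $\eta\in\LIP_{bs}(B_{\theta R})$, the fields $\eta v_n$ are bounded in the Hilbert space $H^{1,2}_C(T\X)$. So they converge weakly in it to $\eta v$, and \eqref{eq:local} follows by lower semicontinuity. The functions $\eta|v_n|$ are bounded in $\W(\X)$, which gives $|v|\in\W_\loc(B_{\theta R})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Since $\theta$ depends only on $p$ and $R$ is arbitrary, Theorem \ref{thm:local} i) gives $v\in H^{1,2}_{C,\loc}(T\X;\X)$. In particular $v\in L^2(T\X)$ if $\X$ is bounded.

Fix $\eta\in\LIP_{bs}(\X)$, and take the sequence of the previous proof with $R$ so large that $\eta\in\LIP_{bs}(B_{\theta R/2})$. The integrals of $|v_n|^2+|\nabla v_n|^2$ over $B_{\theta R}$ are bounded. Apply Lemma \ref{lem:log} with $q=2$ and $\sigma=\max\{|v_n|/k,1\}$, for a fixed large $k$. It shows that $|v_n|^2$ is equi-integrable on $B_{\theta R/2}$, so $v_n\to v$ in $L^2$ there. By \eqref{eq:fn}, inequality \eqref{eq:sharp} with $\delta<\Cp^{-1}$ passes to the limit and holds for $v$ and $f=\Delta_pu$.

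Take $\eta=\eta_j:=T_+(2-\sfd(x_0,\cdot)/j)$. If $v\in L^2(T\X)$, we let $j\to\infty$ and then $\delta\to0$, and obtain \eqref{eq:global}. The fields $\eta_jv$ are bounded in $H^{1,2}_C(T\X)$, so $v$ belongs to this space.

If $K=0$ and $u\in W^{1,p}(\X)$, we use Proposition \ref{prop:approx} with $G=\X$, $g_n=|f|$ and $M_n=0$. Each $v_n$ is in $L^2(T\X)$. So the same choice of $\eta$ in \eqref{eq:sharp} gives $\int|\nabla v_n|^2\le\Cp\int(|f|+|T(z_n)|)^2$. We conclude by Proposition \ref{prop:second} and lower semicontinuity, as before.
\end{proof}

\begin{remark}[Optimality of $\Cp$]\label{rmk:sharp}
Let $p>3/2$. Consider the hyperbolic plane, so that $K=-1$, with metric ${\rm d}r^2+h^2{\rm d}y^2$, where $h=\cosh r$. Let $e_r,e_y$ be the associated orthonormal frame. Given a non-zero $g\in C^\infty_c(\rr)$, let $u=u(y)$ solve $|u'|^{p-2}u'=g$. Then $v=gh^{1-p}e_y$ and $\Delta_pu=g'h^{-p}$ are square integrable, and
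\[
|\nabla v|^2=(\Delta_pu)^2+\big(1+(p-1)^2\big)(h'/h)^2|v|^2 .
\]
An integration by parts gives $\int(h')^2h^{1-2p}\,{\rm d}r=\frac1{2(p-1)}\int h^{3-2p}\,{\rm d}r$. Hence
\[
\int|\nabla v|^2=\int(\Delta_pu)^2+\Cp\int|v|^2 .
\]
If $g(y)$ is replaced by $g(\eps y)$, the ratio $\int(\Delta_pu)^2/\int|v|^2$ tends to $0$ with $\eps$. So $\Cp$ cannot be lowered in \eqref{eq:global}. Other negative values of $K$ follow by scaling.
\end{remark}

\subsection{Lipschitz regularity}
\begin{proof}[Proof of Theorem \ref{thm:grad}]
Both sides of \eqref{eq:grad} are $1$-homogeneous in $u$ and unchanged by adding constants. So we may assume that $0\le u\le\osc_{B_R}u=1/8$. Multiply the distance by
\[
L:=6\big(\sqrt\nu/R+\sqrt{K^-}\big)+\|\Delta_pu\|_{L^\infty(B_R)}^{1/p}.
\]
For the new distance, $R\ge6$, $K^-\le1$ and $|\Delta_pu|\le1$. The function $\eta$ of Lemma \ref{lem:cutoff} then satisfies the assumptions of Proposition \ref{prop:grad} with $B=B_{3R/4}$.

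Apply Proposition \ref{prop:approx} as in Remark \ref{rmk:cut}, with $G=B_{7R/8}$, $M_n=0$, and $g_n\in\LIP_{bs}(\X)$ equal to $1$ on $B$. Then $0\le w_n\le1/8$, and $|\LL_nw_n|\le2$ in $B$. By \eqref{eq:wn} and Lemma \ref{lem:qual}, $w_n$ is Lipschitz. Proposition \ref{prop:grad} gives $|\nabla w_n|\le C$ on $B_{R/32}$, and hence $|\nabla u|\le C$ there. For the original distance this reads $|\nabla u|\le CL$, which is \eqref{eq:grad}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local} ii)]
By scaling the distance and $u$, we may assume that $R=2$ and that the last factor in \eqref{eq:sup} equals $1$. Apply Proposition \ref{prop:approx} as in Remark \ref{rmk:cut}, with $G=B_{3/2}$ and $g_n\in\LIP_{bs}(\X)$ equal to $1$ on $B_{5/4}$. Choose $M_n$ so that $(z_n)_+\to0$ in $L^p(B_1)$. Then $\LL_nw_n\ge-1-g_n$, so Proposition \ref{prop:sup} applies to $w_n$, with $M$ depending on $n$. Moreover
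\[
\limsup_n\int_{B_1}(1+(w_n)_+)^p\le\int_{B_1}(1+u_+)^p\le C\mm(B_2),
\]
and $w_n\to u$ in measure on $B_1$. This bounds $u$ from above as in \eqref{eq:sup}. The same argument applies to $-u$.

The last factor in \eqref{eq:sup} is always finite on $B_{R/2}$. So, after halving $\theta$, the function $u$ is bounded on $B_{\theta R}$ in every case. By Theorem \ref{thm:grad}, $|\nabla u|$ is bounded on $B_{\theta R/32}$. Multiplying $u$ by a cut-off and using \ref{F:ind} and \ref{F:heat}, we see that $u$ is Lipschitz on $B_{\theta R/64}$. It remains to decrease $\theta$, which preserves \eqref{eq:local} and \eqref{eq:sup}.
\end{proof}

\begin{remark}[Unbounded data]\label{rmk:Lq}
The interval $[0,1]$ with the measure $e^{-1/x}{\rm d}x$ is a compact $\RCD(0,\infty)$ space, because $1/x$ is convex. Let $u$ solve $|u'|^{p-2}u'=1/x-1$. Then $u\in W^{1,p}(\X)$, and $\Delta_pu=x^{-3}-2x^{-2}$ belongs to $L^q(\mm)$ for every $q<\infty$. However, $u$ is not Lipschitz near $0$.
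\end{remark}

\subsection{Regularity of $p$-harmonic functions}
\begin{proof}[Proof of Corollary \ref{cor:liouville}]
The first assertion is Theorem \ref{thm:local} ii) with $f=0$. If $K=0$, then \ref{F:len} gives $\nu=O(R)$ as $R\to\infty$. So the right-hand side of \eqref{eq:grad} tends to $0$, and $|\nabla u|=0$ a.e. By \ref{F:heat}, the function $T(u-u(x_0))\,T_+(2-\sfd(x_0,\cdot)/R)$ is $1/R$-Lipschitz. Letting $R\to\infty$ shows that $u\equiv u(x_0)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AGS1} L.~Ambrosio, N.~Gigli, G.~Savar\'e, \emph{Calculus and heat flow in metric measure spaces and applications to spaces with Ricci bounds from below}, Invent. Math. 195 (2014).
\bibitem{AGS2} L.~Ambrosio, N.~Gigli, G.~Savar\'e, \emph{Metric measure spaces with Riemannian Ricci curvature bounded from below}, Duke Math. J. 163 (2014).
\bibitem{BV} L.~Benatti, I.~Y.~Violo, \emph{Second-order estimates for the $p$-Laplacian in RCD spaces}, arXiv:2401.09982.
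\bibitem{BS} H.~Brezis, G.~Stampacchia, \emph{Sur la r\'egularit\'e de la solution d'in\'equations elliptiques}, Bull. Soc. Math. France 96 (1968).
\bibitem{Brighton} K.~Brighton, \emph{A Liouville-type theorem for smooth metric measure spaces}, J. Geom. Anal. 23 (2013).
\bibitem{CM} A.~Cianchi, V.~G.~Maz'ya, \emph{Second-order two-sided estimates in nonlinear elliptic problems}, Arch. Ration. Mech. Anal. 229 (2018).
\bibitem{DD} N.~T.~Dung, N.~D.~Dat, \emph{Local and global sharp gradient estimates for weighted $p$-harmonic functions}, arXiv:1505.07623.
\bibitem{Gigli} N.~Gigli, \emph{Nonsmooth differential geometry -- an approach tailored for spaces with Ricci curvature bounded from below}, Mem. Amer. Math. Soc. 251 (2018).
\bibitem{GH} N.~Gigli, B.-X.~Han, \emph{Independence on $p$ of weak upper gradients on RCD spaces}, J. Funct. Anal. 271 (2016).
\bibitem{GiMo} N.~Gigli, S.~Mosconi, \emph{The abstract Lewy--Stampacchia inequality and applications}, J. Math. Pures Appl. 104 (2015).
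\bibitem{GN} N.~Gigli, F.~Nobili, \emph{A first-order condition for the independence on $p$ of weak gradients}, J. Funct. Anal. 283 (2022).
\bibitem{GTT} N.~Gigli, L.~Tamanini, D.~Trevisan, \emph{Viscosity solutions of Hamilton--Jacobi equation in $\RCD(K,\infty)$ spaces and applications to large deviations}, arXiv:2203.11701.
\bibitem{GuMo} U.~Guarnotta, S.~Mosconi, \emph{A general notion of uniform ellipticity and the regularity of the stress field for elliptic equations in divergence form}, Anal. PDE 16 (2023).
\bibitem{IL} H.~Ishii, P.-L.~Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990).
\bibitem{Lions} J.-L.~Lions, \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}, Dunod, Paris, 1969.
\bibitem{MS} A.~Mondino, D.~Semola, \emph{Weak Laplacian bounds and minimal boundaries in non-smooth spaces with Ricci curvature lower bounds}, arXiv:2107.12344.
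\bibitem{Rajala} T.~Rajala, \emph{Interpolated measures with bounded density in metric spaces satisfying the curvature-dimension conditions of Sturm}, J. Funct. Anal. 263 (2012).
\bibitem{Savare} G.~Savar\'e, \emph{Self-improvement of the Bakry--\'Emery condition and Wasserstein contraction of the heat flow in $\RCD(K,\infty)$ metric measure spaces}, Discrete Contin. Dyn. Syst. 34 (2014).
\bibitem{SV} S.~Schulz, I.~Y.~Violo, \emph{Regularity for quasilinear elliptic equations in metric measure spaces}, arXiv:2510.27564.
\bibitem{Sturm} K.-T.~Sturm, \emph{On the geometry of metric measure spaces. I}, Acta Math. 196 (2006).
\bibitem{WZ} X.~Wang, L.~Zhang, \emph{Local gradient estimate for $p$-harmonic functions on Riemannian manifolds}, Comm. Anal. Geom. 19 (2011).
\end{thebibliography}
\end{document}
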